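\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IET}{\mathrm{IET}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\grp}[1]{\langle #1\rangle}

\title{Torsion-free solvable groups of interval exchanges:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dahmani, Fujiwara and Guirardel showed that a finitely generated solvable
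group of interval exchange transformations is virtually abelian as soon as it
has no torsion. We give a short, self-contained proof, based on comparing the
right-continuous and left-continuous versions of an interval exchange. It needs
no decomposition into minimal components and no prior result on centralizers or
on the growth of discontinuities.
\end{abstract}

\subsection*{Subgroups of $\IET$}

An interval exchange transformation cuts $[0,1)$ into finitely many half-open
intervals and rearranges them by translations. These maps form a group, denoted
by $\IET$, whose subgroups are subject to strong restrictions. Novak \cite{No}
proved that it has no distorted cyclic subgroup, so that its finitely generated
nilpotent subgroups are virtually abelian. Free subgroups are at best rare
\cite{DFG1,Go}.

Solvable subgroups were studied by Dahmani, Fujiwara and Guirardel
\cite{DFG2}. In the presence of torsion there are many of them, starting with
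the lamplighter groups; further families appear in \cite{GL2}. Without torsion,
the main theorem of \cite{DFG2} says that the finitely generated ones are
virtually abelian. The polycyclic case was also obtained by Cornulier, as
reported in \cite{DFG2}, and Guelman and Liousse \cite{GL1} use that case in
their classification of free actions. We know of no proof of the full theorem
other than the original one.

\subsection*{Results}

The purpose of this note is to prove that theorem directly from the definitions.

\begin{thmintro}[Dahmani--Fujiwara--Guirardel; Theorem \ref{thm_main} below]
If a finitely generated subgroup of $\IET$ is solvable and torsion-free, then
it has an abelian subgroup of finite index.
\end{thmintro}

The main step is the following statement, which assumes neither finite
generation nor solvability. A group of interval exchanges is called irreducible
if it preserves no proper non-empty finite union of intervals $[p,q)$.

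\begin{propintro}[Proposition \ref{prop_irred}]\label{prop_intro}
Suppose that $H<\IET$ has an irreducible abelian normal subgroup containing an
element without periodic points. Then $H$ is virtually abelian.
\end{propintro}

\subsection*{About the proof}

The proof in \cite{DFG2} relies on four results: Imanishi's decomposition
theorem \cite{Ima,GLP}, the existence of ``unfragmentable'' subgroups of finite
index \cite[Section 2]{DFG2}, the classification of interval exchanges with
sublinear growth of discontinuities \cite{DFG1}, and Novak's theorem on
centralizers \cite{No}. It concludes by induction on the derived length. We use
none of these four results, and there is no induction.

Let $a$ be as in Proposition \ref{prop_intro}, and let $\bar a$ be its
left-continuous version on the circle. An orbit of $a$ meets the discontinuities
only finitely often, so the maps $\bar a^{-n}a^n$ stabilize at each point as
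$n\to\pm\infty$. This gives two maps $w_+$ and $w_-$. If they differ, they do so
on finitely many orbits of $a$, and this forces $H$ to be virtually cyclic. If
they agree, their common value is a permutation of finite support. It tells us
how to cut and reglue the circle so that all of $H$ acts by isometries. This
dichotomy replaces the last two results above.

The first two are replaced by a count of invariant unions of intervals (Section
\ref{sec_finite}). The count is enough because we only ask that the abelian
normal subgroup be irreducible. We never need an element, or its powers, to be
irreducible, nor any orbit to be dense.

Several ideas come from earlier work. The plan of restricting to pieces
determined by an abelian normal subgroup $A$ is that of \cite{DFG2}, and so is
the use of the finiteness of $\Aut(A)$; Proposition \ref{prop_intro} is a variant
of \cite[Proposition 3.5]{DFG2}. The alternative between virtually cyclic groups
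and groups of rotations goes back to Novak \cite{No}. Letting a centralizer
permute finitely many distinguished orbits is an argument found in \cite{No} and
\cite[Section 3]{GL1}, and for subshifts in \cite{DDMP}. Removing discontinuities
by regluing appears in \cite{DFG1} and, in great generality, in Cornulier's
regularization theorem \cite{Co}. Using both one-sided versions of a map, and
following the endpoints of an invariant set, are classical devices (see
\cite{Ke}). Finally, $w_\pm$ are modelled on the wave operators of scattering
theory. The gain is that one explicit formula yields both the distinguished
orbits and the regluing.

\section{Generalities}

\subsection{Definitions}

We identify $[0,1)$ with the circle $\bbT=\bbR/\bbZ$. Then $\IET$ consists of
the bijections of $\bbT$ that agree with a rotation on each arc of some finite
partition into arcs $[p,q)$. For $g\in\IET$, let $\Disc(g)\subset\bbT$ be its
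finite set of discontinuities. Near any other point, $g$ agrees with a rotation.

As in \cite{DFG2}, a \emph{subdomain} is a finite union of arcs $[p,q)$; we allow
$\emptyset$ and $\bbT$. Subdomains are stable under Boolean operations and under
$\IET$, and the fixed set of any $g\in\IET$ is a subdomain. A \emph{left
endpoint} of a subdomain $U$ is a point $x\in U$ such that $x-t\notin U$ for all
small $t>0$. The set of left endpoints is finite, and it is non-empty unless $U$
is $\emptyset$ or $\bbT$. A subgroup of $\IET$ is \emph{irreducible} if it
preserves no subdomain other than these two.

If $G<\IET$ preserves a subdomain $U$, we write $G_{|U}$ for the group of
restrictions. When $U\neq\emptyset$, we can place the arcs of $U$ end to end and
rescale. This identifies $U$ with $\bbT$, and $G_{|U}$ with a subgroup of $\IET$.
For the same reason, our results apply to interval exchanges on any finite union
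of circles and bounded half-open intervals.

If $U$ is a finite union of $G$-invariant subdomains $U_i$, then $G_{|U}$ embeds
in $\prod_i G_{|U_i}$. So $G_{|U}$ is virtually abelian whenever all the
$G_{|U_i}$ are.

\subsection{Left limits and regluing}

For $g\in\IET$ and $x\in\bbT$, let $\bar g(x)$ be the left limit of $g$ at $x$.
For all small $t>0$,
\begin{equation}\label{eq_germs}
 g(x+t)=g(x)+t \qquad\text{and}\qquad g(x-t)=\bar g(x)-t .
\end{equation}
The second formula gives $\overline{gh}=\bar g\,\bar h$, so $g\mapsto\bar g$ is
another action of $\IET$ by bijections of $\bbT$. We have $\bar g(x)=g(x)$
exactly when $x\notin\Disc(g)$. Orbits and invariant sets always refer to the
original action.

\begin{lem}\label{lem_reglue}
Let $H<\IET$. Suppose that there is a permutation $w$ of $\bbT$, moving only
finitely many points, such that $\bar h\,w=w\,h$ for all $h\in H$. Then $H$ is
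virtually abelian.
\end{lem}

\begin{proof}
Choose a non-empty finite set $F$ containing the points moved by $w$, and cut
$\bbT$ along $F$ into arcs $[p,q)$. For each $x\in F$, attach the arc that starts
at $x$ after the arc that ends at $w(x)$. Since $w$ permutes $F$, we obtain a
finite disjoint union $Y$ of oriented circles, with the same underlying set as
$\bbT$.

For any point $x$ and any small $t>0$, the points of $Y$ lying at distance $t$
after and before $x$ are $x+t$ and $w(x)-t$. By \eqref{eq_germs}, an element
$h\in H$ sends them to
\[
 h(x)+t \qquad\text{and}\qquad \bar h(w(x))-t=w(h(x))-t ,
\]
which are the points of $Y$ at distance $t$ after and before $h(x)$. Thus $H$
acts on $Y$ by orientation-preserving local isometries, and in particular
permutes the circles. The finite index subgroup preserving every circle acts on
each of them by rotations, so it is abelian.
\end{proof}

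\section{Invariant subdomains of finitely generated groups}\label{sec_finite}

Both lemmas of this section come from looking at left endpoints.

\begin{lem}\label{lem_finite}
Let $G<\IET$ be finitely generated. There are only finitely many $G$-invariant
subdomains that contain no finite $G$-orbit.
\end{lem}

\begin{proof}
Let $S$ be a finite symmetric generating set, and let
$D=\{0\}\cup\bigcup_{s\in S}\Disc(s)$. Suppose that a non-empty invariant
subdomain $U$ is disjoint from $D$. Each $s\in S$ preserves $U$ and is a rotation
near every point of $U$, so it sends left endpoints of $U$ to left endpoints of
$U$. As $U\neq\bbT$, these form a non-empty finite invariant set. So $U$ contains
a finite orbit.

Now let $U_1,U_2$ be invariant subdomains containing no finite orbit. If
$U_1\cap D=U_2\cap D$, their symmetric difference is an invariant subdomain that
misses $D$ and contains no finite orbit, so it is empty. Hence there are at most
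$2^{\#D}$ such subdomains.
\end{proof}

\begin{lem}\label{lem_aperiodic}
If $a\in\IET$ has infinite order, its non-periodic points form a non-empty
subdomain.
\end{lem}

\begin{proof}
The set $P_n$ of points of least period $n$ is an $a$-invariant subdomain, being
a Boolean combination of the fixed sets of $a,\dots,a^n$. Suppose that $P_n$ is
non-empty and misses $D=\{0\}\cup\Disc(a)$, and let $x$ be a left endpoint of
$P_n$. The orbit of $x$ avoids $D$, so $a,\dots,a^n$ are rotations near $x$. Then
all points near $x$ have least period $n$, contrary to the choice of $x$.

So every non-empty $P_n$ meets the finite set $D$, and only finitely many periods
occur. The non-periodic points therefore form a subdomain. If it were empty, $a$
would have finite order.
\end{proof}

\section{Abelian normal subgroups and solvable groups}

We now turn to the theorem.

\begin{thm}\label{thm_main}
If $G<\IET$ is finitely generated, solvable and torsion-free, then $G$ has an
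abelian subgroup of finite index.
\end{thm}

It applies to a torsion-free polycyclic subgroup of finite index in any virtually
polycyclic group, and so gives the following consequence, also stated in
\cite{DFG2}.

\begin{cor}
A virtually polycyclic group that embeds in $\IET$ is virtually abelian.\qed
\end{cor}

The first step is to construct the maps $w_\pm$.

\begin{lem}\label{lem_limits}
Let $a\in\IET$ have no periodic point. There are injective maps
$w_+,w_-:\bbT\to\bbT$ with the following properties.
\begin{enumerate}
\item If $c\in\IET$ commutes with $a$, then $w_\pm\,c=\bar c\,w_\pm$.
\item If $a^n(x)\notin\Disc(a)$ for all $n\geq0$, then $w_+(x)=x$.\\
      If $a^n(x)\notin\Disc(a)$ for all $n<0$, then $w_-(x)=x$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\in\bbZ$, consider the bijection $w_n=\bar a^{-n}a^n$. We have
$w_{n+1}(x)=w_n(x)$ whenever $a^n(x)\notin\Disc(a)$. Since the points $a^n(x)$
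are distinct, this holds for all but finitely many $n$. So $w_n(x)$ takes a
constant value $w_+(x)$ for $n\gg0$, and a constant value $w_-(x)$ for $n\ll0$.
The maps $w_\pm$ are injective because every $w_n$ is, and Assertion 2 follows
from $w_0=\mathrm{id}$.

Let $c$ commute with $a$, so that $\bar c$ commutes with $\bar a$. Given $x$, we
have $a^n(x)\notin\Disc(c)$ for $|n|$ large, and then
\[
 w_n(c(x))=\bar a^{-n}c\,a^n(x)=\bar a^{-n}\bar c\,a^n(x)=\bar c(w_n(x)).
\]
This proves Assertion 1.
\end{proof}

\begin{prop}\label{prop_irred}
Let $H<\IET$, and let $A$ be an irreducible abelian normal subgroup of $H$. If
some $a\in A$ has no periodic point, then $H$ is virtually abelian.
\end{prop}

\begin{proof}
Let $w_\pm$ be given by Lemma \ref{lem_limits}, and let
$Z=\{x\in\bbT\mid w_+(x)\neq w_-(x)\}$.

\smallskip
\emph{Case 1: $Z\neq\emptyset$.} Let $C$ be the centralizer of $A$ in $H$; it
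contains $A$. The fixed set of an element of $C$ is an $A$-invariant subdomain,
so $C$ acts freely on $\bbT$. By Assertion 1, $C$ preserves $Z$. By Assertion 2,
every $\grp a$-orbit in $Z$ meets $\Disc(a)$, so $Z$ consists of finitely many
$\grp a$-orbits. As $C$ acts freely on $Z$, the index of $\grp a$ in $C$ is
finite.

In particular $A$ is the product of $\bbZ$ and a finite abelian group, so
$\Aut(A)$ is finite. Since $H/C$ embeds in $\Aut(A)$, the subgroup $\grp a$ has
finite index in $H$.

\smallskip
\emph{Case 2: $Z=\emptyset$.} Write $w=w_+=w_-$. By Assertion 2, a point moved by
$w$ lies on a segment of $\grp a$-orbit joining two points of $\Disc(a)$. There
are finitely many such segments, since $a$ has no periodic point. So $w$ moves
only finitely many points, and being injective, it is a permutation.

Let $h\in H$ and $b=hah^{-1}$. Since $b\in A$, Assertion 1 applies to both $a$
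and $b$, and gives
\[
 (\bar h\,w)\,a=\bar h\,\bar a\,w=\bar b\,(\bar h\,w),
 \qquad
 (w\,h)\,a=w\,b\,h=\bar b\,(w\,h).
\]
Hence the set of points where $\bar h\,w$ and $w\,h$ differ is $a$-invariant. It
is finite, because both maps agree with $h$ outside a finite set. As $a$ has no
periodic point, it is empty. Thus $\bar h\,w=w\,h$ for all $h\in H$, and Lemma
\ref{lem_reglue} applies.
\end{proof}

Next we remove the irreducibility assumption.

\begin{prop}\label{prop_piece}
Let $G<\IET$, let $A$ be an abelian normal subgroup of $G$, and let $a\in A$ have
infinite order. There is a $G$-invariant subdomain $V$, containing no finite
$G$-orbit, such that $G_{|V}$ is virtually abelian and $a$ acts non-trivially
on $V$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_aperiodic}, the non-periodic points of $a$ form a non-empty
subdomain, which is $A$-invariant since $A$ is abelian. By Lemma
\ref{lem_finite} applied to $\grp a$, it contains only finitely many
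$a$-invariant subdomains. So it contains a subdomain $M$ that is minimal among
non-empty $A$-invariant subdomains.

As $A$ is normal, every translate $gM$ with $g\in G$ is minimal in the same
sense, so two translates are equal or disjoint. They all have the same length,
so there are finitely many of them, say $M_i=g_iM$ for $1\leq i\leq k$. Let $V$
be their union. Then $a$ moves the points of $M$, and every $G$-orbit in $V$ is
infinite because it meets $M$.

The subgroup $H<G$ preserving each $M_i$ has finite index and contains $A$. On
$M_i$, the group $A$ is irreducible and its element $g_iag_i^{-1}$ has no
periodic point. By Proposition \ref{prop_irred}, each $H_{|M_i}$ is virtually
abelian. Hence so are $H_{|V}$ and $G_{|V}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Consider the $G$-invariant subdomains $V$ that contain no finite $G$-orbit and
for which $G_{|V}$ is virtually abelian. By Lemma \ref{lem_finite} there are
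finitely many of them, so their union $U$ is a subdomain and $G_{|U}$ is
virtually abelian. It remains to see that the kernel $N$ of $G\to G_{|U}$ is
trivial.

If not, the last non-trivial term $A$ of the derived series of $N$ is an abelian
normal subgroup of $G$. Any non-trivial $a\in A$ has infinite order. By
Proposition \ref{prop_piece}, it acts non-trivially on one of the subdomains $V$
above, hence on $U$. This contradicts $a\in N$.
\end{proof}

\begin{rem}
Solvability and the absence of torsion are used only in the last paragraph. For
an arbitrary finitely generated $G<\IET$, the proof provides a normal subgroup
$N$ such that $G/N$ is virtually abelian and every abelian normal subgroup of $G$
contained in $N$ is a torsion group.
\end{rem}

\end{document}
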